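\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\sign}{\mathrm{sgn}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Complete conversion of cold $p$-wave collisions into entangled pairs using a precessing magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A tilted magnetic field can turn a $p$-wave collision in a waveguide into a certain source of EPR pairs, but only if the collision energy exceeds the transverse level spacing $\hbar\omega$. In this work we let the field \emph{precess} about the waveguide and solve the scattering problem exactly for a contact interaction. An EPR pair can then be produced with unit probability at every collision energy between $0$ and $2\hbar\omega$, and for every nonzero splitting of the resonance. We also derive an upper bound on the conversion probability for arbitrary time-dependent fields, and show that uniform precession attains it at all energies. At odd multiples of the trap frequency, a fixed setting of the field converts the coldest collisions completely, into states whose entanglement grows without bound with the multiple. A counting argument extends perfect conversion to interactions of finite range.
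\end{abstract}

\maketitle

\emph{Introduction}.---Spin-polarized fermionic atoms hardly collide at low temperatures unless they are brought to a $p$-wave Feshbach resonance \cite{Chin}. The magnetic dipole-dipole interaction splits such a resonance into a doublet \cite{Ticknor,Gunter}, so the interaction has an axis, set by the field. Peng, Tan, and Jiang \cite{PTJ} showed that tilting this axis relative to a harmonic waveguide allows a collision to excite one atom transversely. For the parameters of $^{40}$K they found \emph{magic points}, values of the field strength and tilt at which this happens with certainty and leaves an EPR pair. Their field is static, so the atoms must supply the excitation energy $\hbar\omega$ themselves. The process is therefore absent in a cold quasi-one-dimensional (quasi-1D) gas.

Later work treated anisotropic guides \cite{Gao}, multichannel collisions \cite{Hess}, and relaxation \cite{Kurlov}, and experiments resolved the orbital structure of confined $p$-wave interactions \cite{Jackson,Dale,Yu}, all at static orientations. Periodic modulation of a trap or of an interaction strength is known to induce resonances \cite{Leyton,Sykes}, and complete transfer out of the incident channel was found in a driven model in free space \cite{Landa}. Rotating fields were proposed for tuning dipolar gases \cite{Giovanazzi}. To our knowledge, none of these works extends the perfect conversion of Ref.~\cite{PTJ}.

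In this Letter we study a field that precesses about the guide with angular frequency $\Omega$. We find that \textbf{1)} magic points exist at \emph{every} collision energy in $(0,2\hbar\omega)$ and for \emph{every} nonzero splitting, whereas a static field needs both a minimum energy and a minimum splitting; \textbf{2)} at every energy, precession attains the largest conversion probability allowed to any time-dependent field, and this is less than one above $2\hbar\omega$; and \textbf{3)} at $\Omega=(2N+1)\omega$ a fixed setting gives unit conversion in the limit of zero energy, into a state of Schmidt rank $(N+1)(N+2)$. We then show that the existence of magic points does not depend on the contact model.

\textbf{Short-range boundary conditions}.---We set $\hbar=\mu=\omega=1$, where $\mu$ is the reduced mass, so that lengths are in units of $d=\sqrt{\hbar/\mu\omega}$. Near contact the relative wave function is
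\beq
\psi(\vect r,t)=\hat{\vect r}\cdot\big(\boldsymbol{\mathcal A}/r^{2}+\boldsymbol{\mathcal B}+\boldsymbol{\mathcal C}\,r\big)+O(r^2),
\eeq
and the $r^{-2}$ term of the Schr\"odinger equation gives $\boldsymbol{\mathcal B}=i\partial_t\boldsymbol{\mathcal A}$. Let $v_{10}$ and $v_{11}$ be the scattering volumes for orbital projections $0$ and $\pm1$ on the field direction $\hat{\vect b}$. Until the last section we take a common effective range $r_1=-R$. The boundary condition of Ref.~\cite{PTJ} then reads
\beq\label{bc}
v_{11}^{-1}\boldsymbol{\mathcal A}+\Delta\,\hat{\vect b}\,(\hat{\vect b}\cdot\boldsymbol{\mathcal A})+R\,\boldsymbol{\mathcal B}+3\,\boldsymbol{\mathcal C}=0,
\eeq
where $\Delta=v_{10}^{-1}-v_{11}^{-1}\neq0$ measures the splitting.

We impose \Eq{bc} at each instant. This assumes that $d$ greatly exceeds the van der Waals length, and that the field varies slowly on the Zeeman and van der Waals frequency scales, so that the atomic spins follow it. The orbital motion of the pair is not assumed to follow. The field strength enters through $v_{11}^{-1}$, which passes through zero at the resonance.

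\textbf{Quasi-1D collisions}.---Consider the confinement $\rho^2/2$, with $\rho^2=x^2+y^2$. The center of mass separates, and we take it to be in its transverse ground state. The normalized transverse modes $\phi_{nm}$ of the relative motion have energies $2n+|m|+1$; from now on $m$ refers to the $z$ axis. Near the axis, $\phi_{n0}\approx\pi^{-1/2}$ and $\phi_{n,\pm1}\approx\sqrt{(n+1)/\pi}\,(x\pm iy)$.

Let $\vect e_0=\hat{\vect z}$ and $\vect e_{\pm}=(\hat{\vect x}\pm i\hat{\vect y})/\sqrt2$, and let $G(\vect r,\vect r')$ be the outgoing Green's function of the guide at energy $\epsilon+1$. The waves $\chi_m=2\pi\,\vect e_m\cdot\nabla'G|_{\vect r'=0}$ radiated by the contact have the mode expansions
\begin{subequations}\label{chi}
\begin{align}
\chi_0(\epsilon,\vect r)&=2\sqrt\pi\,\sign(z)\sum_{n\ge0}\phi_{n0}\,e^{iq_n|z|},\\
\chi_\pm(\epsilon,\vect r)&=2i\sqrt\pi\sum_{n\ge0}\frac{\sqrt{2(n+1)}}{p_n}\,\phi_{n,\pm1}\,e^{ip_n|z|}.
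\end{align}
\end{subequations}
Here $q_n=\sqrt{2(\epsilon-2n)}$ and $p_n=\sqrt{2(\epsilon-1-2n)}$, taken positive imaginary in closed channels. At small $r$,
\beq\label{short}
\chi_m=\hat{\vect r}\cdot\vect e_m\big[r^{-2}+\epsilon+1+c_m(\epsilon)\,r/3\big]+O(r^2),
\eeq
where \cite{PTJ}
\begin{subequations}\label{cm}
\begin{align}
c_0&=-12\,\zeta\big({-\tfrac12},-\tfrac\epsilon2\big),\\
c_{\pm}&=3(\epsilon+1)\,\zeta\big(\tfrac12,\tfrac{1-\epsilon}2\big)+6\,\zeta\big({-\tfrac12},\tfrac{1-\epsilon}2\big),
\end{align}
\end{subequations}
and the Hurwitz zeta functions are continued above the real $\epsilon$ axis. By $\zeta(s,a)=a^{-s}+\zeta(s,a+1)$, each open channel contributes the purely imaginary term $6iq_n$ to $c_0$, or $12i(n+1)/p_n$ to $c_\pm$. The remainder is real, and is analytic in $\epsilon$ below the next threshold.

The atoms arrive in the transverse ground state with collision energy $\epsilon>0$. Without interaction their wave function is
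\beq
\psi_{\rm in}=q_0^{-1/2}\,\sign(z)\big(e^{-iq_0|z|}-e^{iq_0|z|}\big)\phi_{00},
\eeq
for which $\boldsymbol{\mathcal C}=-2i\sqrt{q_0/\pi}\,\hat{\vect z}$. The conversion probability $\T$ is the probability that they leave with $m=\pm1$, that is, in an antisymmetric transverse state. The inelastic process of Ref.~\cite{PTJ} is of this kind.

We first ask how large $\T$ can be. Let the strength and direction of the field depend on time arbitrarily, and let the incident packet have energy amplitude $f(\epsilon)$, with $\int|f|^2d\epsilon=1$. The $m=0$ part of the scattered wave is a superposition of the $\chi_0(\epsilon,\vect r)$, weighted by the Fourier transform of $\mathcal A_z(t)$. By \Eq{chi}, the flux-normalized outgoing amplitude in channel $(n,0)$ at energy $\epsilon$ is $-\delta_{n0}f+\sqrt{q_n}\,\xi(\epsilon)$, with the \emph{same} $\xi$ for all $n$. Let $Q$ be the sum of the open $q_n$. Then
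\begin{align}
&\sum_{n\ \rm open}\big|{-\delta_{n0}f}+\sqrt{q_n}\,\xi\big|^2\nn\\
&\qquad=\Big(1-\frac{q_0}{Q}\Big)|f|^2+Q\Big|\xi-\frac{\sqrt{q_0}}{Q}f\Big|^2 .
\end{align}
The total outgoing probability cannot exceed one, so
\beq\label{bound}
\T\le\int\eta(\epsilon)|f(\epsilon)|^2d\epsilon,\qquad \eta(\epsilon)=\frac{q_0}{Q}.
\eeq
This is the analog of the critical-coupling limit for a point absorber. Since $\eta=1$ for $\epsilon<2$ and $\eta<1$ for $\epsilon>2$, no field gives certain conversion above $2\hbar\omega$.

\textbf{Precessing field}.---We now fix the field strength and take
\beq
\hat{\vect b}(t)=(\sin\alpha\cos\nu t,\ \sin\alpha\sin\nu t,\ \cos\alpha),
\eeq
with $\nu=\Omega/\omega$ and $0<\alpha<\pi/2$. The problem is stationary in the rotating frame, so a change of $m$ by one is accompanied by a change of energy by $\nu$. We therefore write
\begin{align}
\psi=e^{-i(\epsilon+1)t}\Big[\psi_{\rm in}&+6i\sqrt{q_0/\pi}\sum_{m=-1}^1a_m e^{-im\nu t}\nn\\
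&\times\chi_m(\epsilon+m\nu,\vect r)\Big].
\end{align}
We have $\hat{\vect b}\cdot\vect e_m=b_me^{im\nu t}$, with $b_0=\cos\alpha$ and $b_\pm=\sin\alpha/\sqrt2$. On inserting \Eq{short} into \Eq{bc}, the time dependence cancels in each component, leaving
\beq\label{M}
\sum_{m'}M_{mm'}a_{m'}=\delta_{m0},\quad M_{mm'}=\Lambda_m\delta_{mm'}+\Delta\, b_mb_{m'}.
\eeq
Here
\beq
\Lambda_m=D+m\nu R+c_m(\epsilon+m\nu)\equiv X_m+i\gamma_m,
\eeq
and $D=v_{11}^{-1}+R(\epsilon+1)$ is tuned by the field strength. Each $X_m$ equals $D$ plus a real constant, and the $\gamma_m$ are independent of $D$. No Floquet component has been dropped.

We choose
\beq\label{window}
\nu>|1-\epsilon|,
\eeq
with $\epsilon+\nu$ not an odd integer, which excludes the thresholds. Then at least one $m=+1$ channel is open and all $m=-1$ channels are closed. Thus $\gamma_-=0$, while $\gamma_0=\sum_n\gamma_{0n}$ and $\gamma_+=\sum_n\gamma_{+n}$ are positive. The sums are over open channels, with
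\beq
\gamma_{0n}=6q_n,\qquad \gamma_{+n}=\frac{12(n+1)}{\sqrt{2(\epsilon+\nu-1-2n)}}.
\eeq
The matrix $M$ is invertible. Indeed, if $Ma=0$, then $\im\,a^\dagger Ma=0$ forces $a_0=a_+=0$, and the middle row gives $\Delta b_0b_-a_-=0$.

From \Eq{chi}, the flux-normalized amplitude in channel $(n,+1)$ is $-2\sqrt{\gamma_{00}\gamma_{+n}}\,a_+$. Hence $\T=4\gamma_{00}\gamma_+|a_+|^2$, and this probability is shared among the channels in the ratios $\gamma_{+n}/\gamma_+$. The imaginary part of $a^\dagger Ma=a_0^*$ is
\beq\label{flux}
\gamma_0|a_0|^2+\gamma_+|a_+|^2=-\im\,a_0 .
\eeq
Since $\gamma_{00}/\gamma_0=\eta$, it follows that
\beq\label{T}
\T=\eta\,(1-|g|^2),\qquad g=2i\gamma_0a_0-1=-\frac{\det\widetilde M}{\det M},
\eeq
where $\widetilde M$ is $M$ with $\Lambda_0$ replaced by $\Lambda_0^*$. Reversing the sign of the damping in the entrance channel is the standard way to locate reflection zeros \cite{Sweeney}. The bound \eqref{bound} is attained exactly when $\det\widetilde M=0$, and we call such points magic at all energies.

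Writing $c=\cos^2\alpha$ and $s=\frac12\sin^2\alpha$, we have
\beq\label{det}
\det\widetilde M=\Lambda_0^*\Lambda_+X_-+\Delta\big[c\Lambda_+X_-+s\Lambda_0^*(X_-+\Lambda_+)\big].
\eeq
This is nonzero at $X_-=0$, so the magic condition is
\beq\label{magic}
\frac1\Delta+\frac{c}{\Lambda_0^*}+\frac{s}{\Lambda_+}+\frac{s}{X_-}=0 .
\eeq
Its imaginary part fixes the tilt:
\beq\label{angle}
\tan^2\alpha=\frac{2\gamma_0|\Lambda_+|^2}{\gamma_+|\Lambda_0|^2}.
\eeq
Equivalently, $c=\gamma_+|\Lambda_0|^2/P$ and $s=\gamma_0|\Lambda_+|^2/P$, with $P=\gamma_+|\Lambda_0|^2+2\gamma_0|\Lambda_+|^2$. The real part then becomes
\beq\label{cubic}
F\equiv PX_-+\Delta\big[(\gamma_+X_0+\gamma_0X_+)X_-+\gamma_0|\Lambda_+|^2\big]=0 .
\eeq

Equation \eqref{cubic} is a real \emph{cubic} in $D$, with leading coefficient $\gamma_++2\gamma_0>0$. It always has a real root. No root has $X_-=0$, and for each root \Eq{angle} gives one angle in $(0,\pi/2)$. This proves our main result: \emph{for every $\Delta\ne0$, every $\epsilon>0$, and every $\nu$ allowed by \Eq{window} and off the thresholds, there are between one and three magic points, at which $\T=\eta(\epsilon)$.} They are all given by Eqs.~\eqref{angle} and \eqref{cubic}.

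The magic points lie near the resonance. The last three terms of \Eq{magic} have total modulus at most $1/\min_m|X_m|$, because $c+2s=1$. Hence $F$ has the sign of $X_-$ whenever all $|X_m|>|\Delta|$, and every root satisfies $\min_m|X_m|\le|\Delta|$. This sign change across the resonance also gives a root when $\Delta$ and $R$ vary continuously with the field strength.

For $0<\epsilon<2$ and $|1-\epsilon|<\nu<3-\epsilon$, we have $\eta=1$, and $(0,+1)$ is the only open inelastic channel. At a magic point the atoms then leave with certainty in the EPR state
\beq\label{EPR}
\Psi\propto e^{ip|z_1-z_2|}\big[\varphi_0(1)\varphi_+(2)-\varphi_+(1)\varphi_0(2)\big].
\eeq
Here $p=\sqrt{2(\epsilon+\nu-1)}$, $\varphi_0$ is the transverse ground state of one atom, and $\varphi_+\propto(x+iy)\varphi_0$. Together with \Eq{bound}, this shows that $(0,2\hbar\omega)$ is the largest open range of energies in which certain conversion is possible.

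The static field behaves differently. At $\nu=0$, conversion requires $\epsilon>1$, and $X_-$ in \Eq{magic} is replaced by $\Lambda_-=\Lambda_+$. The same steps now give a \emph{quadratic},
\beq
Z^2+\Delta Z+\gamma_0\gamma_+\Big[1+\frac{(X_0-X_+)^2}{(\gamma_0+\gamma_+)^2}\Big]=0,
\eeq
for $Z=(\gamma_+X_0+\gamma_0X_+)/(\gamma_0+\gamma_+)$. For $1<\epsilon<2$, static magic points therefore exist if and only if
\beq\label{static}
\Delta^2\ge288\sqrt{\frac{\epsilon}{\epsilon-1}}\,\Big[1+\frac{(X_0-X_+)^2}{(\gamma_0+\gamma_+)^2}\Big].
\eeq
The divergence at $\epsilon\to1$ explains the critical energy found in Ref.~\cite{PTJ}, where the two magic points merge. If $\Delta^2\le288\sqrt2$, there are none in the whole window.

Precession removes this obstruction by closing the $m=-1$ channels. The $m=-1$ molecular level can then decay only through the anisotropy, and the tilt balances its decay into the entrance and exit channels. For small $\Delta$ the magic point lies on this level, at $X_-=O(\Delta)$, and the resonance is correspondingly narrow.

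\textbf{Ultracold limit}.---A magic point refers to one energy, whereas a cold gas contains all energies near zero. We now show that one setting serves for all of them. Take $\nu=2N+1$, with $N=0,1,\dots$, so that the channels $(0,0)$ and $(N,+1)$ open together at $\epsilon=0$. With $q=\sqrt{2\epsilon}$ and $K=72(N+1)$,
\beq
\gamma_0=6q,\qquad \Lambda_+^{-1}=-6iq/K+O(q^2).
\eeq
In the rest of this section the $X_m$ denote values at $\epsilon=0$; their corrections are $O(q^2)$. With $Y=X_-+\Delta s$, \Eq{det} gives
\begin{align}\label{expand}
\frac{\det\widetilde M}{\Lambda_+}&=X_0Y+\Delta cX_-\nn\\
&\quad-6iq\Big(Y+\frac{\Delta sX_0X_-}{K}\Big)+O(q^2).
\end{align}
The expansion of $\det M/\Lambda_+$ differs only in the sign of $Y$ inside the parentheses. Both displayed orders of \Eq{expand} vanish if $X_0\neq0$ and
\begin{subequations}\label{cold}
\begin{gather}
\tan^2\alpha=2K/X_0^2,\\
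(X_0^2+2K)X_-+\Delta(X_0X_-+K)=0,\label{coldcubic}
\end{gather}
\end{subequations}
as substitution shows. Equation \eqref{coldcubic} is again a cubic in $D$. It has the root $X_0=0$ only if $\Delta=2(X_0-X_-)$, so for every other nonzero $\Delta$ an admissible solution exists.

At this solution $Y\neq0$, since otherwise $\Delta cX_-=0$ and hence $\Delta s=0$. Therefore $\det M/\Lambda_+=12iqY+O(q^2)$ and $g=O(q)$. At \emph{fixed} field strength, tilt, and frequency we thus have
\beq
\T=1-O(\epsilon)\qquad(\epsilon\to0).
\eeq
The usual threshold suppression \cite{Sadeghpour} is evaded because the setting is also a zero-energy resonance, as in the threshold anomaly of 1D scattering \cite{Senn}.

The fraction $\gamma_{+N}/\gamma_+=1-O(\sqrt\epsilon)$ of the converted pairs leaves in the relative mode $\phi_{N,+1}$. This mode has $N+1$ right-circular and $N$ left-circular quanta. Each relative creation operator is $(a_1^\dagger-a_2^\dagger)/\sqrt2$, and the center of mass is in its ground state. The binomial theorem then gives the Schmidt weights of the two separating atoms,
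\beq
2^{-2N-1}\binom{N+1}{j}\binom{N}{k},\quad 0\le j\le N+1,\ \ 0\le k\le N .
\eeq
The Schmidt rank is $(N+1)(N+2)$. The entanglement entropy is $1$ bit for $N=0$ and $5/2$ bits for $N=1$, and it grows as $\log_2N$. In practice $N$ is limited by the conditions stated below \Eq{bc}. The same states can be made at any $0<\epsilon<2$ with probability arbitrarily close to one. For $N\geq1$, it suffices to use a magic point with $\nu$ just above $2N+1-\epsilon$, where $\gamma_{+N}$ diverges.

For $N=0$ we can give the bandwidth explicitly. Here $\Lambda_+^{-1}=-iq/12+q^2X_+/144+O(q^3)$, and the next term of \Eq{expand} is
\beq
\frac{q^2}{2}\Big[X_0'Y+X_-'(X_0+\Delta c)+\Delta sX_-\Big(\frac{X_0X_+}{72}-1\Big)\Big],\nn
\eeq
where primes denote $\partial/\partial\epsilon$. The vanishing of the lower orders gives $\Delta sX_-=-72Y/X_0$ and $X_0+\Delta c=72Y/X_-^2$. To leading order, therefore,
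\beq\label{band}
1-\T=\frac{\epsilon}{288}\Big(X_0'+\frac{72X_-'}{X_-^2}+\frac{72}{X_0}-X_+\Big)^2 .
\eeq
From \Eq{cm}, $X_0-X_-\approx R+3.74$, $X_+-X_0\approx R-12.5$, $X_0'\approx R-4.38$, and $X_-'\approx R-2.19$.

As an illustration, $^{40}$K near $199$\,G has $r_1\approx-2/(50a_B)$ \cite{AhmedBraun}, where $a_B$ is the Bohr radius, and a splitting of about $h\times100$\,kHz \cite{Gaebler}. For $\omega=\Omega=2\pi\times100$\,kHz this gives $R\approx\Delta\approx50$. With these round values, \Eq{cold} has the solution $X_0\approx-48$, $\alpha\approx14^\circ$, and \Eq{band} gives $1-\T\approx10\,\epsilon$. Thus $\T\approx0.9$ at $\epsilon=0.01$, one hundredth of the static threshold energy. The rotating component is about $50$\,G, which is technically demanding at this frequency.

A molecular lifetime $\tau$ shifts $D$ to $D+i\lambda$, with $\lambda=R/(2\omega\tau)$. This adds $\lambda\sum_m|a_m|^2$ to the left side of \Eq{flux}. At a lossless magic point, $|a_0|=1/(2\gamma_0)$, $\gamma_+|a_+|^2=\gamma_0|a_0|^2$, and $a_-/a_+=\Lambda_+/X_-$. Since the loss makes $|g|^2$ only $O(\lambda^2)$, we obtain for $\epsilon<2$
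\beq
1-\T=\lambda\Big[\frac1{\gamma_0}+\frac{1+|\Lambda_+|^2/X_-^2}{\gamma_+}\Big]+O(\lambda^2).
\eeq
The measured lifetimes of $1$--$2$\,ms \cite{Gaebler} cost a few percent at $\epsilon=0.01$, and the loss grows as $\epsilon^{-1/2}$ at lower energies. Loss does not change the state \eqref{EPR} of the converted pairs.

\textbf{Beyond the contact model}.---Let the interaction now have a finite range and act in all odd partial waves. We assume only that it is axially symmetric about $\hat{\vect b}$, even under $\hat{\vect b}\to-\hat{\vect b}$, and resonant through a $p$-wave triplet of closed-channel levels that the field strength shifts rigidly.

In the rotating frame, channel $(n,m)$ opens at $\epsilon=2n+|m|-m\nu$. For $0<\epsilon<4/3$ we may choose
\beq
|1-\epsilon|<\nu<1-\epsilon/2 .
\eeq
Then only the entrance channel and the EPR channel are open, whatever the interaction. Feshbach's projection gives the unitary $2\times2$ scattering matrix \cite{MW}
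\beq
S=S^{\rm bg}\big(1-2iW^\dagger M^{-1}W\big),\quad M=D+H+iWW^\dagger .
\eeq
Here $H$ is a Hermitian $3\times3$ matrix, and the columns $w_0,w_+$ of $W$ couple the triplet to the two channels. We take $H$, $W$, and the background matrix $S^{\rm bg}$ to be smooth in $\alpha$.

\emph{A point with $\T=1$ exists under three nondegeneracy conditions}: (A) $S^{\rm bg}_{00}\neq0$ for $0\le\alpha\le\pi/2$, so the background alone does not convert perfectly; (B) for $0\le\alpha\le\pi/2$ the only level with zero width is the $m=-1$ level at $\alpha=0$; and (C) the width of that level grows as $\alpha^2$, with a nonzero coefficient.

To prove this, let $\kappa=S^{\rm bg}_{0+}/S^{\rm bg}_{00}$. The matrix determinant lemma gives $S_{00}=S^{\rm bg}_{00}\det\widetilde M/\det M$, where now
\beq
\widetilde M=M-2iw_0\big(w_0^\dagger+\kappa\,w_+^\dagger\big).
\eeq
If $x$ is a unit eigenvector of $\widetilde M-D$ with eigenvalue $\sigma$, and $y_j=w_j^\dagger x$, then
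\beq\label{imsigma}
\im\,\sigma=|y_+|^2-|y_0|^2-2\,\re(\kappa\,y_0^*y_+).
\eeq
We count the eigenvalues in the upper half plane at the two ends of the range of $\alpha$.

At $\alpha=0$, $m$ is conserved. By (B), the $m=+1$ eigenvalue is in the upper half plane and the $m=0$ eigenvalue is in the lower one. They remain there for small $\alpha$. The $m=-1$ eigenvalue starts on the real axis and needs a closer look. Reversing $\alpha$ is a rotation by $\pi$ about $z$, so any matrix element connecting $m$ and $m'$ is $O(\alpha^{|m-m'|})$. For this eigenvalue we can thus take $x_-=1+O(\alpha^2)$, while $x_0$, $y_0$, and $\kappa$ are $O(\alpha)$, and $x_+$ and $y_+$ are $O(\alpha^2)$. Hence $\im\,\sigma=-|y_0|^2+O(\alpha^4)$.

Let $u$ and $u'$ be the $m=0$ and $m=-1$ components of $w_0$, and let $h=H_{00}-H_{--}$. Up to $O(\alpha^2)$, we have $y_0=u^*x_0+u'^*$, and the middle row of the eigenvalue equation is $hx_0+H_{0-}-iuy_0=0$. Thus
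\beq
y_0=\frac{hu'^*-u^*H_{0-}}{h-i|u|^2}+O(\alpha^2).
\eeq
The same calculation for $M$ only changes the denominator to $h+i|u|^2$. So $|y_0|^2$ is, to leading order, the half-width in (C), and $\im\,\sigma<0$. For small $\alpha$, exactly \emph{one} eigenvalue is in the upper half plane.

At $\alpha=\pi/2$, a rotation by $\pi$ about $z$ reverses $\hat{\vect b}$ and is a symmetry. Even and odd $m$ decouple, and $\kappa=0$. The two odd levels couple only to the EPR channel, so by (B) and \Eq{imsigma} they have $\im\,\sigma>0$. The even level has $\im\,\sigma<0$. Now \emph{two} eigenvalues are in the upper half plane.

By continuity, an eigenvalue is real at some $\alpha$ in $(0,\pi/2)$. At $D=-\sigma$ we have $\det\widetilde M=0$, while $\det M\neq0$ by (B). Hence $S_{00}=0$, and unitarity gives $\T=1$. Related winding arguments, and the link between reflection zeros and bound states in the continuum, are known in photonics \cite{Sakotic,Guo}.

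The proof also covers a contact interaction with unequal effective ranges, throughout the window of \Eq{EPR}, since this changes only $H$. There $S^{\rm bg}$ is diagonal, and each $w_j$ has the single component $\sqrt{\gamma_j}$. Conditions (A)--(C) hold whenever $H_{+-}\neq0$ for $\alpha>0$ and $H_{0-}$ has a nonzero slope at $\alpha=0$, as is the case in \Eq{M}.

In conclusion, a precessing magnetic field removes both the energy threshold and the minimum splitting needed to produce EPR pairs with certainty in $p$-wave collisions. For a contact interaction it is optimal among all time-dependent fields at every collision energy, and it can convert ultracold pairs into highly entangled orbital states. The analysis is for two atoms in a harmonic, axially symmetric guide. The effects of anharmonicity, and of repeated collisions in a gas, remain to be studied.

\end{document}
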